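\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\lc}{\mathrm{log\text{-}cris}}
\newcommand{\rk}{\mathcal{R}_K}
\newcommand{\ek}{\mathcal{E}_K}
\newcommand{\ekd}{\mathcal{E}_K^\dagger}

\title[Combinatorial degenerations and the first Betti number]{Combinatorial degenerations of surfaces\\ and the first Betti number}
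\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chiarellotto and Lazda which describes the special fibre of a minimal semistable model of a surface of Kodaira dimension $0$, and recovers its type from $\ell$-adic or $p$-adic monodromy. A single argument covers K3, Enriques, abelian and bielliptic surfaces. It uses neither the weight-monodromy theorem nor the general degeneration theorem for the weight spectral sequence. Their place is taken by an elementary bound on the first Betti number and by one explicit cohomology class.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a complete discretely valued field with ring of integers $R$ and uniformiser $\pi$, and suppose that its residue field $k$ is perfect of characteristic $p>3$. Let $X/F$ be a smooth, projective, geometrically connected surface which is minimal of Kodaira dimension $0$, and let $m$ be the order of $\omega_X$ in $\mathrm{Pic}(X)$.

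\begin{definition}
By a \emph{strictly semistable model} of $X$ we mean a proper algebraic space $\sX/R$ with generic fibre $X$, \'etale locally smooth over some $R[x_1,\ldots,x_r]/(x_1\cdots x_r-\pi)$, whose special fibre is a scheme with smooth irreducible components. It is \emph{minimal} if the sheaf $\omega_\sX$ of relative logarithmic $2$-forms satisfies $\omega_\sX^{\otimes m}\cong\cO_\sX$.
\end{definition}

Away from characteristics $2$ and $3$, minimal surfaces of Kodaira dimension $0$ form four classes, distinguished by the numbers $h^i=\dim H^i(X,\cO_X)$ (see \cite{BM77}):
\[
\begin{array}{c|cccc}
 & \text{K3} & \text{Enriques} & \text{abelian} & \text{bielliptic}\\ \hline
(h^0,h^1,h^2) & (1,0,1) & (1,0,0) & (1,2,1) & (1,1,0)\\
m & 1 & 2 & 1 & 2,3,4\text{ or }6
\end{array}
\]
A trivialisation of $\omega_X^{\otimes m}$ defines an \'etale cover $\widetilde X\to X$ of degree $m$, the canonical cover. For a prime $\ell$, let $V_\ell$ be the direct image on $X$ of the constant $\ell$-adic coefficient object on $\widetilde X$, so that $H^2(X,V_\ell)=H^2(\widetilde X)$.

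Over the complex disc, Kulikov \cite{Kul77} and Persson \cite{Per77} found that minimal degenerations of such surfaces come in three types, which can be told apart by monodromy. Our aim is to simplify the proof of the following arithmetic version, due to Chiarellotto and Lazda \cite[Theorem 1.2, made precise in Theorems 6.4, 7.5, 8.3 and 9.3]{CL16}.

\begin{theorem}[Theorems \ref{shape} and \ref{mono}]\label{main}
Let $\sX$ be a minimal model of $X$. Then its special fibre is a combinatorial surface of the same class as $X$. For every prime $\ell$, including $\ell=p$, it has Type I, II or III according as the monodromy operator $N$ on $H^2(X,V_\ell)$ has nilpotency index $1$, $2$ or $3$.
\end{theorem}

\begin{remark}\label{meaning}
\begin{enumerate}
\item Combinatorial surfaces and their types are listed in Definition \ref{comb}.
\item If $\ell\neq\mathrm{char}(F)$ then $H^i(X)$ means $H^i_\et(X_{\overline F},\Q_\ell)$. For $\ell\neq p$ the operator $N$ is the logarithm of the unipotent part of inertia, and for $\ell=p$ it is the monodromy operator of $D_{\mathrm{pst}}$. If $\ell=p=\mathrm{char}(F)$ then $V_p$ is an overconvergent $F$-isocrystal, and $H^i(X)$ means the $(\varphi,\nabla)$-module $H^i_\rig(X/\rk)$ over the Robba ring defined in \cite{LP16}, with the monodromy operator of its connection.
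\item Any two choices of $\widetilde X$ become isomorphic after adjoining an $m$th root to $F$. The nilpotency index is insensitive to finite separable extensions, so the choice does not matter.
\item For Enriques surfaces the result is also stated in \cite{CL16} using $\pi_2(X)$. This is dual to $H^2(\widetilde X)$, by the Hurewicz theorem in the \'etale case and by definition in the rigid case, so the two statements are equivalent.
\end{enumerate}
\end{remark}

Various cases of the theorem were treated by Matsumoto \cite{Mat15}, Liedtke and Matsumoto \cite{LM18}, P\'erez Buend\'ia \cite{PB} and Hern\'andez Mada \cite{HM}. The proof in \cite{CL16} takes the four classes in turn. It quotes Nakkajima's classification of logarithmic K3 and Enriques surfaces \cite{Nak00}, and it relies on two general theorems. One is the degeneration of the weight spectral sequence at $E_2$ \cite{Nky00,Nak05}, which is deduced from the Weil conjectures by specialisation. The other is the weight-monodromy theorem for surfaces \cite{RZ82,Mok93}. The closest further work is a manuscript of Nakkajima \cite{Nak26}, recently posted but already cited in \cite{Mat15}. It studies all four classes in the wider setting of logarithmic surfaces with no generic fibre, working directly with the weight spectral sequence. It too uses the degeneration theorem, and to determine the type of a logarithmic abelian surface it assumes weight-monodromy in degree one.

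We use none of these three results. Let $\Gamma$ be the dual complex of the geometric special fibre, and let $A$ be the space of families of classes in $H^1$ of its components which agree along the double curves. The maximum principle on the graph underlying $\Gamma$ shows that
\[ b_1(X)\leq 2b_1(\Gamma)+\dim A. \]
For K3 and abelian surfaces, the possible shapes of the components leave no room for strict inequality. This has three consequences. An abelian surface cannot degenerate to a chain. Transporting $H^1$ around a cycle of components gives the identity. Finally, the spectral sequence has no higher differentials. An orientation of $\Gamma$ then provides a class which is not killed by $N^{\dim\Gamma}$. The monodromy statement for the other two classes follows at once, since $\dim\Gamma$ is unchanged by \'etale covers.

Several ingredients are borrowed. The use of adjunction, coherent cohomology and the canonical cover follows \cite{Kul77,Per77,Nak00,CL16}, and Lemma \ref{pairs} is a variant of \cite[Lemma 3.3.7]{Per77} and \cite[Lemma 4.1]{CL16}. Equality in the bound above is a formula going back to Persson. It is deduced from degeneration and weight-monodromy in \cite[Proposition 3.9]{Nak26}, and our point is that the deduction can here be run in the opposite direction. The maximum principle argument is the one familiar from Zariski's lemma on the components of a fibre. Reading powers of $N$ through the Poincar\'e pairing on the strata is the method of \cite{RZ82}, and the number of double curves or triple points, which appears in our last step, is a known invariant of the monodromy of complex K3 surfaces \cite{Fri84,FS86}.

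Besides standard facts about surfaces, we take as given the construction of the weight spectral sequence and the foundations of $p$-adic cohomology. These are recalled in \S\ref{review}, where we claim no simplification. The proof itself occupies \S\S\ref{useful}--\ref{monodromy}. We do not discuss the separate results of \cite{CL16} on the existence of models and on threefolds.

\subsection*{Notation and conventions}

We write $W=W(k)$ and $K=W[1/p]$, and we omit Tate twists. The nilpotency index of $N$ is the least $\nu\geq1$ with $N^\nu=0$, and $b_i(X)$ is the rank of $H^i(X)$. In each theory $b_1(X)=b_3(X)$, and this number is $0$ for a K3 surface and $4$ for an abelian surface. Abelian surfaces and elliptic curves are not required to have an origin.

Given a strictly semistable model $\sX$, we let $Y=\sX_{\overline k}$ be its \emph{geometric} special fibre. We write $Y^{(0)}$, $Y^{(1)}$ and $Y^{(2)}$ for the disjoint unions of the components, the double curves and the triple points of $Y$. These are smooth and proper of dimension at most $2$, hence projective. The dual complex $\Gamma$ has one $s$-simplex for each connected component of $Y^{(s)}$, and we put $d=\dim\Gamma$. Distinct simplices may have the same vertices, and `triangulation' is understood accordingly.

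A surface is \emph{elliptic ruled} if it has a morphism to an elliptic curve with generic fibre $\P^1$. A smooth irreducible curve on it is a \emph{ruling}, or a \emph{$2$-ruling}, if it has degree $1$, or $2$, over the base. A cycle of rational curves has at least two components.

\section{Review of the weight spectral sequence}\label{review}

This section collects the general facts that we need about a strictly semistable model $\sX$. For $Z$ smooth and projective over $\overline k$, let $H^i(Z)$ denote $\ell$-adic cohomology if $\ell\neq p$ and rational crystalline cohomology if $\ell=p$. In both cases the coefficient field $\Lambda$ has characteristic $0$. Ordering the components of $Y$ orients the simplices of $\Gamma$, and gives alternating sums of restriction maps and of Gysin maps
\[ \rho:H^i(Y^{(s)})\to H^i(Y^{(s+1)}),\qquad \gamma:H^i(Y^{(s+1)})\to H^{i+2}(Y^{(s)}). \]
Poincar\'e duality on the $Y^{(s)}$ identifies the maps $\gamma$ with the transposes of the maps $\rho$. The complex $(H^0(Y^{(\bullet)}),\rho)$ is the cochain complex of $\Gamma$.

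If $\ell\neq p$ put $\HH^i=H^i(X)$. If $\ell=p$ put $\HH^i=H^i_\lc(Y/W(\overline k))[1/p]$, with the monodromy operator of Hyodo and Kato \cite{HK94}.

\begin{theorem}\label{wss}
There is a spectral sequence $E_1^{s,t}\Rightarrow\HH^{s+t}$ with first page
\[
\begin{array}{r|ccccc}
t=4 & H^0(Y^{(2)}) & H^2(Y^{(1)}) & H^4(Y^{(0)}) & & \\
3 & & H^1(Y^{(1)}) & H^3(Y^{(0)}) & & \\
2 & & H^0(Y^{(1)}) & H^2(Y^{(0)})\oplus H^0(Y^{(2)}) & H^2(Y^{(1)}) & \\
1 & & & H^1(Y^{(0)}) & H^1(Y^{(1)}) & \\
0 & & & H^0(Y^{(0)}) & H^0(Y^{(1)}) & H^0(Y^{(2)})\\ \hline
 & s=-2 & -1 & 0 & 1 & 2
\end{array}
\]
in which the components of $d_1$ are $\pm\rho$ and $\pm\gamma$. The operator $N$ raises the filtration index $s$ by $2$. On graded pieces it is induced by an endomorphism of the spectral sequence of bidegree $(2,-2)$. On $E_1$ this is $\pm\mathrm{id}$ on any summand common to source and target, and zero on the others.
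\end{theorem}

For $\ell\neq p$ the construction is due to Rapoport and Zink \cite{RZ82}; for algebraic spaces see \cite[Proposition 2.3(1) and Lemma 2.8]{Mat15}, which follows \cite{Sai03}. For $\ell=p$ the statement involves only the log scheme $Y$, and is \cite[3.18, 3.22, 3.23 and 4.13]{Mok93}, with the corrections of \cite{Nak05}.

When $\ell=p$ we must also pass from $\HH^i$ to $H^i(X)$. For schemes this is the $C_{\mathrm{st}}$ theorem or its equicharacteristic analogue \cite[Theorem 5.46]{LP16}. The latter is extended to algebraic spaces in \cite[Proposition 2.3]{CL16}. So as not to depend on that paper, we spell out the extension, following the method of \cite{LP16}.

\begin{proposition}\label{comparison}
The space $\HH^i$ has dimension $b_i(X)$, and $N$ has the same nilpotency index on $\HH^i$ and on $H^i(X)$.
\end{proposition}

\begin{proof}
We may assume that $\ell=p$, and by base change we may replace $\HH^i$ by $D^i=H^i_\lc(\sX_k/W)[1/p]$.

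Suppose that $\mathrm{char}(F)=0$. As $\sX_k$ is a scheme, the completion of $\sX$ is a proper semistable formal scheme. Its generic fibre is $X^{\mathrm{an}}$, because by Chow's lemma \cite[I, \S5.7]{RG71} some blow-up of $\sX$ centred in the special fibre is projective. By \cite[Theorem 9.5]{CK19}, the $p$-adic \'etale cohomology of the geometric generic fibre of such a formal scheme is semistable, and its $D_{\mathrm{st}}$ is $D^i$, compatibly with $N$.

Suppose that $\mathrm{char}(F)=p$. Lift $R$ to $\fS=W[\![u]\!]$, with $u\mapsto\pi$, log structure given by $u$, and Frobenius $\sigma(u)=u^p$. Let $\ek=\fS[1/u]^\wedge_p[1/p]$, and let $\ekd$ be the bounded Robba ring. Take the \v Cech nerve $U_\bullet$ of an affine \'etale cover of $\sX$, and put $C=R\Gamma_\lc(U_\bullet/\fS)$. Each $U_a$ is an affine scheme, whose cohomology is computed by the log de Rham complex of a formal lift. This is a flat complex in degrees $0,1,2$, so only finitely many $U_a$ contribute to any given degree. Hence base change modulo powers of $p$, the logarithmic Gauss--Manin connection, and the fact that Frobenius is an isogeny \cite[\S\S2--3]{HK94} all pass from the $U_a$ to $C$. Modulo $p$, the complex $C$ computes the log de Rham cohomology of the proper space $\sX$, so $C$ is perfect.

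Thus $M^i=H^i(C)[1/p]$ is a finite module over the principal ideal domain $\fS[1/p]$. Its torsion submodule $T$ has finite dimension over $K$, and $\sigma^*T\cong T$. Since $\sigma^*$ multiplies dimensions by $p$, we get $T=0$. All the $M^i$ are therefore free, and base change and \'etale descent give
\[ M^i/uM^i\cong D^i,\qquad M^i\otimes\ek\cong H^i_{\mathrm{cris}}(X/\ek)\cong H^i_\rig(X/\ekd)\otimes\ek. \]
Here $N$ on $D^i$ is the residue of the connection, and the last isomorphism is the base change theorem of \cite{LP16} for the smooth projective variety $X$. Extension of scalars from $\ekd$ to $\ek$ is fully faithful on $(\varphi,\nabla)$-modules \cite[Theorem 5.1]{Ked04}, so $M^i\otimes\rk\cong H^i_\rig(X/\rk)$. Finally, by Dwork's trick \cite[\S17.2]{Ked10}, over the open unit disc $M^i$ has a basis in which $u\partial_u$ acts by the constant matrix of the residue. So $H^i_\rig(X/\rk)$ is the unipotent module attached to $(D^i,N)$.
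\end{proof}

\section{Two useful lemmas}\label{useful}

Our first lemma will describe the components of $Y$. By allowing $K_S+D$ to be torsion, we can apply it to all four classes at once.

\begin{lemma}\label{pairs}
Let $S$ be a smooth, projective, connected surface over $\overline k$, and let $D\neq0$ be a simple normal crossings divisor such that $K_S+D$ is torsion in $\mathrm{Pic}(S)$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $S$ is rational and $D$ is a cycle of rational curves;
\item[(b)] $S$ is rational and $D$ is an elliptic curve;
\item[(c)] $S$ is elliptic ruled and $D$ is the union of two disjoint rulings;
\item[(d)] $S$ is elliptic ruled and $D$ is an elliptic $2$-ruling.
\end{enumerate}
\end{lemma}

\begin{proof}
For a component $C$ of $D$, adjunction reads $2g(C)-2=-C\cdot(D-C)$. So either $C$ is elliptic and disjoint from the rest of $D$, or it is rational and meets the rest in two points. Each connected component of $D$ is thus an elliptic curve or a cycle of rational curves.

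Since $K_S$ has negative degree on an ample divisor, all plurigenera of $S$ vanish. By the classification of surfaces \cite[Chapters 12 and 13]{Bad01}, $S$ is either rational or an iterated blow-up of a $\P^1$-bundle over a curve $B$ of positive genus.

If $S$ is rational then $\mathrm{Pic}(S)$ is torsion free, so $H^1(S,\cO_S(-D))=H^1(S,\omega_S)=0$. Hence $D$ is connected, and we have (a) or (b).

Otherwise every rational curve on $S$ lies in a fibre of $S\to B$. The fibres are trees of smooth rational curves, so they contain neither cycles nor elliptic curves. Hence $D$ is a disjoint union of elliptic curves dominating $B$, and $B$ is elliptic. A general fibre $f$ has $D\cdot f=-K_S\cdot f=2$, which gives (c) or (d).
\end{proof}

The second lemma is the bound from the introduction. It makes no use of the canonical bundle.

\begin{lemma}\label{bound}
Let $\sX$ be a strictly semistable model of $X$, and put $A=\ker(\rho:H^1(Y^{(0)})\to H^1(Y^{(1)}))$. Then
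\[ b_1(X)\leq 2b_1(\Gamma)+\dim A. \]
If equality holds, then the spectral sequence of Theorem \ref{wss} degenerates at $E_2$.
\end{lemma}

\begin{proof}
The terms of total degree $1$ are $E_2^{1,0}=H^1(\Gamma,\Lambda)$, $E_2^{0,1}=A$ and $E_2^{-1,2}$. The last consists of the $1$-cocycles $c$ on $\Gamma$ with $\gamma c=0$, and we claim that it has dimension at most $b_1(\Gamma)$.

Choose an ample divisor $h_S$ on each component $S$ of $Y$; no compatibility between them is needed. Pairing $\gamma c=0$ with $h_S$ gives
\begin{equation}\label{harmonic}
\sum_{C\subset S}(h_S\cdot C)\,c(C)=0,
\end{equation}
where $C$ runs over the double curves on $S$, viewed as edges directed away from $S$. These equations and the cocycle condition have rational coefficients, so we may compute the dimension of their solution space over $\Q$. Suppose that a rational solution is the coboundary of a function $\phi$ on the vertices. Then \eqref{harmonic} says that each value of $\phi$ is an average, with positive weights, of the neighbouring values. The neighbours of a maximum are then maxima, so $\phi$ is constant on each connected component of $\Gamma$, and $c=0$. Thus the solution space injects into $H^1(\Gamma,\Q)$, proving the claim.

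Writing $e_i=\sum_{s+t=i}\dim E_2^{s,t}$, we obtain $b_1(X)\leq e_1\leq 2b_1(\Gamma)+\dim A$. Since $\gamma$ is the transpose of $\rho$, the terms $E_2^{-1,4}$, $E_2^{0,3}$, $E_2^{1,2}$ are dual to $E_2^{1,0}$, $E_2^{0,1}$, $E_2^{-1,2}$ respectively. In the case of equality we therefore have $e_3=e_1=b_1(X)=b_3(X)$. So for $r\geq2$ no non-zero differential $d_r$ can begin or end in odd total degree. But every differential does one or the other.
\end{proof}

\section{Minimal models and combinatorial reduction}

We now determine the special fibre of a minimal model. The following collects Definitions 5.4--5.7 of \cite{CL16}.

\begin{definition}\label{comb}
The special fibre is a \emph{combinatorial} K3, Enriques, abelian or bielliptic surface if $Y$ has one of the following forms.
\begin{itemize}
\item (Type I) It is a smooth surface of the given class.
\item (Type II) The complex $\Gamma$ is a segment or a circle, and the double curves are elliptic. A component with two double curves is elliptic ruled, and both are rulings. An end component is either rational, or elliptic ruled with its double curve a $2$-ruling. The configuration is as in the table.
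\item (Type III) Every component is rational, its double curves form a cycle of rational curves, and $\Gamma$ triangulates the surface in the table.
\end{itemize}
\begin{center}
\begin{tabular}{l|l|l}
 & Type II & Type III\\ \hline
K3 & segment with two rational ends & $S^2$\\
Enriques & segment with exactly one rational end & $\P^2(\R)$\\
abelian & circle & $S^1\times S^1$\\
bielliptic & circle, or segment with no rational end & Klein bottle
\end{tabular}
\end{center}
\end{definition}

In particular Types I, II and III correspond to $d=0$, $1$ and $2$.

From now on $\sX$ is a minimal model of $X$. As for any semistable family, $\omega_\sX$ is the relative dualising sheaf. So its pullback $\omega_Y$ to $Y$ is dualising, and restricts to $\omega_S(D_S)$ on a component $S$, where $D_S$ is the sum of the double curves on $S$.

A trivialisation of $\omega_\sX^{\otimes m}$ defines a cover
\[ \widetilde\sX=\mathbf{Spec}\bigoplus_{i=0}^{m-1}\omega_\sX^{\otimes i}\longrightarrow\sX, \]
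which is finite \'etale since $p\nmid m$. By Remark \ref{meaning}(3) we may take $\widetilde X$ to be its generic fibre. A non-trivial torsion line bundle on $X$ has no sections, so $H^0(\widetilde X,\cO_{\widetilde X})=F$ and $\widetilde X$ is geometrically connected. Moreover $\widetilde\sX$ is strictly semistable and $\omega_{\widetilde\sX}$ is trivial. Thus $\widetilde X$ is a K3 or abelian surface with minimal model $\widetilde\sX$. We write $\widetilde Y$ for the geometric special fibre.

\begin{lemma}\label{coherent}
The scheme $Y$ is connected, and $h^i(Y,\cO_Y)=h^i(X,\cO_X)$ for all $i$.
\end{lemma}

\begin{proof}
We have $H^0(\widetilde\sX,\cO_{\widetilde\sX})=R$, so $\widetilde Y$ is connected by Stein factorisation \cite[Tag 0A1C]{Stacks}. It is also reduced, and hence $\bigoplus_{i=0}^{m-1}H^0(Y,\omega_Y^{\otimes i})=\overline k$. Therefore $h^0(Y,\cO_Y)=1$, while $h^2(Y,\cO_Y)=h^0(Y,\omega_Y)$ is $1$ if $m=1$ and $0$ otherwise. These are the values for $X$. The case $i=1$ follows because the Euler characteristic is constant in a proper flat family.
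\end{proof}

\begin{theorem}\label{shape}
The special fibre of $\sX$ is a combinatorial surface of the same class as $X$.
\end{theorem}

\begin{proof}
If $Y$ is smooth, then it is minimal of Kodaira dimension $0$ because $\omega_Y$ is torsion, and Lemma \ref{coherent} identifies its class.

Otherwise, as $Y$ is connected, Lemma \ref{pairs} applies to every pair $(S,D_S)$. The double curves on a given component are all rational or all elliptic, and by connectedness the same alternative holds throughout $Y$. In both cases we use the resolution
\begin{equation}\label{mv}
0\to\cO_Y\to\cO_{Y^{(0)}}\to\cO_{Y^{(1)}}\to\cO_{Y^{(2)}}\to0.
\end{equation}
(Exactness can be checked on a union of coordinate planes, where the sequence splits, monomial by monomial, into augmented cochain complexes of simplices.)

Suppose that the double curves are rational, so that every component is in case (a). The link of each vertex of $\Gamma$ is a circle, and so $\Gamma$ is a closed connected surface. The structure sheaves of the $Y^{(s)}$ have no higher cohomology, so \eqref{mv} gives $H^i(\Gamma,\overline k)\cong H^i(Y,\cO_Y)$. By Lemma \ref{coherent} the Betti numbers of $\Gamma$ over $\overline k$ are $(1,0,1)$, $(1,0,0)$, $(1,2,1)$ or $(1,1,0)$, according to the class of $X$. Since $p\neq2$, these characterise the sphere, the projective plane, the torus and the Klein bottle.

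Suppose that the double curves are elliptic. Then $\Gamma$ is a connected graph whose vertices have valency $2$ in case (c) and valency $1$ in cases (b) and (d), so it is a segment or a circle. Now $\chi(\cO)$ is $1$ for a rational surface, and $0$ for an elliptic curve or an elliptic ruled surface. By \eqref{mv} the number of rational components is therefore $\chi(Y,\cO_Y)$, which is $2$, $1$, $0$ or $0$ according to the class of $X$. This gives the table, except that we must exclude a segment when $X$ is abelian.

If $S$ is rational then $H^1(S)=0$. If $S$ is ruled over an elliptic curve $B$ then $H^1(S)=H^1(B)$, and this restricts isomorphically to $H^1(C)$ for each double curve $C\subset S$, because $C\to B$ is a non-constant map of elliptic curves. All the restriction maps $H^1(S)\to H^1(C)$ are thus injective. So an element of $A$ which vanishes on one component vanishes on its neighbours, and hence
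\begin{equation}\label{inj}
A\to H^1(S)\ \text{ is injective for every component }S.
\end{equation}
In particular $\dim A\leq2$, and we also know that $b_1(\Gamma)\leq1$. For abelian $X$, Lemma \ref{bound} reads $4\leq2b_1(\Gamma)+\dim A$, which forces
\begin{equation}\label{forced}
b_1(\Gamma)=1\quad\text{and}\quad\dim A=2.
\end{equation}
Hence $\Gamma$ is a circle.
\end{proof}

\begin{corollary}\label{degen}
If $X$ is a K3 or abelian surface and $d\geq1$, then the spectral sequence of Theorem \ref{wss} degenerates at $E_2$.
\end{corollary}

\begin{proof}
In Type III we have $A=0$ since all components are rational, and for a K3 surface of Type II we have $A=0$ by \eqref{inj}. So the pair $(b_1(\Gamma),\dim A)$ is $(0,0)$ for a K3 surface and $(2,0)$ for an abelian surface of Type III. For an abelian surface of Type II it is $(1,2)$ by \eqref{forced}. Each time equality holds in Lemma \ref{bound}.
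\end{proof}

\section{The monodromy operator}\label{monodromy}

Since the type of $Y$ is $d+1$, the following result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{mono}
For every prime $\ell$, the nilpotency index of $N$ on $H^2(X,V_\ell)=H^2(\widetilde X)$ is $d+1$.
\end{theorem}

\begin{proof}
The integer $d+1$ is the largest number of branches of $Y$ through a point, so it is the same for the \'etale cover $\widetilde Y$. We may therefore replace $\sX$ by $\widetilde\sX$ and assume that $X$ is a K3 or abelian surface. By Proposition \ref{comparison} we may work with $\HH^2$.

We have $E_1^{s,t}=0$ for $|s|>d$, and $N$ raises $s$ by $2$, so $N^{d+1}=0$. This settles the case $d=0$. Suppose that $d\geq1$, and put $P=H^{2-d}(Y^{(d)})$. By Theorem \ref{wss} and Corollary \ref{degen}, the map induced by $N^d$ between the two extreme graded pieces of $\HH^2$ is, up to sign, the natural map
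\[ E_2^{-d,2+d}=\ker(\gamma|_P)=I^\perp\longrightarrow P/I=E_2^{d,2-d}. \]
Here $I$ is the image of $\rho:H^{2-d}(Y^{(d-1)})\to P$, and $I^\perp$ is its orthogonal for the Poincar\'e pairing. It therefore suffices to find an element of $I^\perp$ which is not in $I$.

Let $n$ be the number of $d$-simplices of $\Gamma$. We claim that $P$ can be identified with an orthogonal sum $L^n$ of copies of a non-zero space $L$ with a pairing, in such a way that the sum map $\Sigma:L^n\to L$ kills $I$. By Theorem \ref{shape}, $\Gamma$ is a segment, a circle, a sphere or a torus, so we can orient it. We compute $\rho$ using the induced orientations of the $d$-simplices. This changes the summands of $P$ by signs, and does not affect the pairing.
\begin{itemize}
\item If $d=2$, take $L=\Lambda$. Each edge lies on two triangles, which induce opposite orientations on it. Hence $\Sigma\rho=0$.
\item If $d=1$, consider a component $S$ with two double curves $C$ and $C'$. Both map isomorphically to the base of $S$, so the restriction maps from $H^1(S)$ define an isometry $H^1(C)\cong H^1(C')$. We use these isometries to identify $H^1$ of every double curve with a single space $L$. On a segment there is no ambiguity in doing so. On a circle there is none either, since by \eqref{inj} and \eqref{forced} the space $A$ maps isomorphically to each $H^1(C)$, compatibly with the isometries. Now $\rho$ sends a class on $S$ to a vector with opposite entries at $C$ and $C'$ and zeros elsewhere. The end components, if there are any, are rational and have $H^1=0$. Hence $\Sigma\rho=0$.
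\end{itemize}

This proves the claim. Choose $0\neq a\in L$, and put $x=(a,\ldots,a)\in P$. For $y\in I$ we have $\langle x,y\rangle=\langle a,\Sigma y\rangle=0$, so $x\in I^\perp$. On the other hand $\Sigma x=na\neq0$ because $\Lambda$ has characteristic $0$, so $x\notin I$. Therefore $N^d\neq0$.
\end{proof}

\begin{thebibliography}{Stacks}

\bibitem[Bad01]{Bad01} L. B\u adescu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem[BM77]{BM77} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 23--42.

\bibitem[CK19]{CK19} K. \v Cesnavi\v cius and T. Koshikawa, \emph{The $A_{\mathrm{inf}}$-cohomology in the semistable case}, Compos. Math. \textbf{155} (2019), 2039--2128.

\bibitem[CL16]{CL16} B. Chiarellotto and C. Lazda, \emph{Combinatorial degenerations of surfaces and Calabi--Yau threefolds}, Algebra Number Theory \textbf{10} (2016), 2235--2266.

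\bibitem[Fri84]{Fri84} R. Friedman, \emph{A new proof of the global Torelli theorem for K3 surfaces}, Ann. of Math. \textbf{120} (1984), 237--269.

\bibitem[FS86]{FS86} R. Friedman and F. Scattone, \emph{Type III degenerations of K3 surfaces}, Invent. Math. \textbf{83} (1986), 1--39.

\bibitem[HM]{HM} G. Hern\'andez Mada, \emph{Monodromy criterion for the good reduction of K3 surfaces}, arXiv:1704.04885.

\bibitem[HK94]{HK94} O. Hyodo and K. Kato, \emph{Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque \textbf{223} (1994), 221--268.

\bibitem[Ked04]{Ked04} K. S. Kedlaya, \emph{Full faithfulness for overconvergent $F$-isocrystals}, in: Geometric aspects of Dwork theory, de Gruyter, 2004, 819--835.

\bibitem[Ked10]{Ked10} K. S. Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.

\bibitem[Kul77]{Kul77} V. S. Kulikov, \emph{Degenerations of K3 surfaces and Enriques surfaces}, Math. USSR Izv. \textbf{11} (1977), 957--989.

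\bibitem[LP16]{LP16} C. Lazda and A. P\'al, \emph{Rigid cohomology over Laurent series fields}, Algebra and Applications 21, Springer, 2016.

\bibitem[LM18]{LM18} C. Liedtke and Y. Matsumoto, \emph{Good reduction of K3 surfaces}, Compos. Math. \textbf{154} (2018), 1--35.

\bibitem[Mat15]{Mat15} Y. Matsumoto, \emph{Good reduction criterion for K3 surfaces}, Math. Z. \textbf{279} (2015), 241--266.

\bibitem[Mok93]{Mok93} A. Mokrane, \emph{La suite spectrale des poids en cohomologie de Hyodo--Kato}, Duke Math. J. \textbf{72} (1993), 301--337.

\bibitem[Nky00]{Nky00} C. Nakayama, \emph{Degeneration of $\ell$-adic weight spectral sequences}, Amer. J. Math. \textbf{122} (2000), 721--733.

\bibitem[Nak00]{Nak00} Y. Nakkajima, \emph{Liftings of simple normal crossing log K3 and log Enriques surfaces in mixed characteristics}, J. Algebraic Geom. \textbf{9} (2000), 355--393.

\bibitem[Nak05]{Nak05} Y. Nakkajima, \emph{$p$-adic weight spectral sequences of log varieties}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 513--661.

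\bibitem[Nak26]{Nak26} Y. Nakkajima, \emph{Monodromies and weight filtrations, and simple normal crossing log surfaces with torsion canonical sheaves}, arXiv:2612.24611.

\bibitem[PB]{PB} J. R. P\'erez Buend\'ia, \emph{A Kulikov-type classification theorem for a one parameter family of K3-surfaces over a $p$-adic field and a good reduction criterion}, arXiv:1802.03357.

\bibitem[Per77]{Per77} U. Persson, \emph{On degenerations of algebraic surfaces}, Mem. Amer. Math. Soc. \textbf{11} (1977), no.~189.

\bibitem[RZ82]{RZ82} M. Rapoport and T. Zink, \emph{\"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik}, Invent. Math. \textbf{68} (1982), 21--101.

\bibitem[RG71]{RG71} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Sai03]{Sai03} T. Saito, \emph{Weight spectral sequences and independence of $\ell$}, J. Inst. Math. Jussieu \textbf{2} (2003), 583--634.

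\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
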